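\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title[Non-Dominant Lie Polynomials]{Non-Dominant Lie Polynomials on Simple Lie Algebras}
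\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 17B01; secondary 17B20, 16R30, 14L24}
\keywords{Lie polynomials, dominant maps, Borel's theorem, power-central polynomials, generic Lie algebra.}

\begin{abstract}
Bandman, Gordeev, Kunyavski\u{\i} and Plotkin asked whether a Lie polynomial which is not an identity of a semisimple Lie algebra must induce a dominant map, as non-trivial words do on semisimple groups. We show that the answer is negative on $\fsl_n(\C)$ for every $n\geq3$. For $n\geq4$ there are counterexamples with rational coefficients. For $n=3$ a counterexample with coefficients in a field $k\subset\C$ exists if and only if $k$ contains a primitive cube root of unity. The one we construct has a central cube, which answers a question of Kanel-Belov, Kunyavski\u{\i} and Plotkin. We also obtain counterexamples on all the other complex simple Lie algebras of rank at least two, except for the types $E_7$, $E_8$ and $C_n$, $D_n$ with $n\geq4$ a power of two, which we leave open.
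\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and let $P$ be a Lie polynomial, that is, an element of a free Lie algebra. This paper deals with the solvability of the equation
\begin{equation}\label{main-equation}
P(X_1,\dots,X_d)=a
\end{equation}
for a general $a\in\g$. In other words, we ask whether the map $P:\g^d\to\g$ is \textit{dominant}, i.e., has Zariski dense image.

For groups the corresponding problem was solved by Borel~\cite{Bo}: every non-trivial word induces a dominant map on every connected semisimple algebraic group. In the case of Lie algebras there is an obvious obstruction, since a non-zero Lie polynomial may vanish identically on $\g$. Bandman, Gordeev, Kunyavski\u{\i} and Plotkin asked in~\cite[Question 3.1]{BGKP} whether this is the only one; the question is repeated in~\cite[Question 7.6]{BGK}. We will say that $P$ is \textit{degenerate} on $\g$ if it is neither an identity of $\g$ nor dominant on $\g$, so that the problem is to decide whether degenerate polynomials exist.

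The results of~\cite{BGKP} give strong restrictions. A Lie polynomial which is not an identity of $\fsl_2$ is dominant on every $\g$, so no polynomial is degenerate on $\fsl_2$. Moreover, a polynomial which is dominant on $\fsl_3$ and on $\fso_5$ is dominant on every $\g$ of rank at least two. Kanel-Belov, Kunyavski\u{\i} and Plotkin~\cite[Remark 7]{KKP} pointed out that a counterexample would be provided by a \textit{$3$-central} Lie polynomial, that is, one whose values on matrices are not all scalar but have scalar cubes, and they raised the question of its existence. Associative $3$-central polynomials on $3\times3$ matrices are classical (see~\cite[Theorem 3.2.21]{Ro}). Their place among the possible images of polynomials was determined by Kanel-Belov, Malev and Rowen~\cite{KMR3}, who also studied the images of Lie polynomials in~\cite{KMRLie}.

The associative examples do not carry over directly. A Lie polynomial commutes with all the automorphisms of $\fsl_n$, including $a\mapsto-a^T$, and this additional symmetry is a real constraint. For instance, a Lie polynomial with real coefficients preserves $\mathfrak{su}_3$, where no non-zero element has a scalar cube. Accordingly, the field of coefficients plays a role in our main result. Throughout the paper, $\omega$ is a primitive cube root of unity.

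\begin{theorem}\label{thmA}
Let $k$ be a subfield of $\C$ and let $n\geq2$. There exists a Lie polynomial with coefficients in $k$ which is degenerate on $\fsl_n(\C)$ if and only if one of the following holds:
\begin{itemize}
\item $n\geq4$;
\item $n=3$ and $\omega\in k$.
\end{itemize}
In both cases the polynomial can be chosen homogeneous and in two variables.
\end{theorem}

The paper is organized as follows.

Section~\ref{preliminaries} fixes the notation and lists the classical facts we use.

In Section~\ref{generic} we consider the Lie algebra generated by two generic elements of $\g$. We show that any rational map $\g\times\g\dashrightarrow\g$ which commutes with $\Aut(\g)$ becomes a Lie polynomial after multiplication by a suitable scalar function. The argument is Razmyslov's method of absorbing traces into alternating polynomials~\cite{Ra} (see also~\cite{DZ}); we give the details in order to have the exact statement we need. Since a scalar factor does not move a vector out of a cone, our problem is reduced to finding equivariant rational maps, or elements of twisted forms of $\g$, which lie in a proper cone.

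Section~\ref{first-existence} contains the first applications of this criterion. We treat orthogonal and symplectic algebras, including $\fso_6\simeq\fsl_4$, and the types $G_2$, $F_4$ and $E_6$.

In Section~\ref{dominance} we prove that on $\fsl_3$ the analogue of Borel's theorem does hold as long as $\omega$ is not in the field of coefficients.

In Section~\ref{core} we construct degenerate polynomials on $\fsl_n$ for $n\geq5$, by means of cross-ratios of eigenvalues, and then for $n=3$. In the last case we answer the question of~\cite{KKP}.

\begin{theorem}\label{thmB}
There exists a homogeneous Lie polynomial $P(X,Y)$ with coefficients in $\Q(\omega)$ such that
$$
P(a,b)^3=\det P(a,b)\cdot 1\qquad\text{for all }a,b\in M_3(\C),
$$
and $\det P$ is not identically zero. Its image is a dense subset of the quadric $\{a\in\fsl_3(\C)\,|\,\tr (a^2)=0\}$.
\end{theorem}

Collecting all the cases, we obtain the following statement.

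\begin{theorem}\label{thmC}
Let $\g$ be a complex simple Lie algebra of rank at least two. Assume that $\g$ is not of type $E_7$ or $E_8$, nor of type $C_n$ or $D_n$ with $n\geq4$ a power of two. Then some homogeneous Lie polynomial in two variables is degenerate on $\g$.
\end{theorem}

We do not know the answer for the excluded types. We also make no claim about multilinear polynomials, which are the subject of the L'vov--Kaplansky conjecture.

\section{Preliminary results}\label{preliminaries}

From now on $k$ is a subfield of $\C$ and $\g$ is a split simple Lie algebra over $k$, of dimension $N$. For a commutative $k$-algebra $F$ we write $\g(F)=\g\otimes_kF$. The words identity, dominant and degenerate refer to $\g(\C)$. We denote by $\Gamma$ the algebraic $k$-group $\Aut(\g)$, by $\h$ a split Cartan subalgebra, by $W$ the Weyl group and by $\widehat W\supset W$ the automorphism group of the root system. The normalizer of $\h$ in $\Gamma$ acts on $\h$ through $\widehat W$.

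For $\g=\fsl_n$ with $n\geq3$, the group $\Gamma(\C)$ is generated by the conjugations and by
$$
\theta(a)=-a^T.
$$
In this case, and also in type $E_6$, we have $\widehat W=W\times\{\pm1\}$.

Let $S=k[\g\times\g]$ be the ring of polynomial functions on $\g\times\g$, let $E$ be its field of fractions and let $\Omega$ be an algebraic closure of $E$. The elements of $\g(S)$ and of $\g(E)$ are, respectively, the polynomial and the rational maps from $\g\times\g$ to $\g$ which are defined over $k$. The two projections will be denoted by $x,y\in\g(S)$.

\begin{definition}
A \textit{covariant} is an element $\Phi\in\g(E)$ such that the equality of rational maps $\Phi(\gamma a,\gamma b)=\gamma\Phi(a,b)$ holds for every $\gamma\in\Gamma(\C)$. A \textit{proper cone} is a closed subset $Z\subsetneq\g$ defined by homogeneous polynomials with coefficients in $k$.
\end{definition}

If $K$ is a field containing $k$, a \textit{$K$-form} of $\g$ is a Lie algebra over $K$ which becomes isomorphic to $\g(\overline K)$ over an algebraic closure $\overline K$. We need the following part of the classification of forms (see~\cite[Chapter X]{Ja} and~\cite[\S26]{KMRT}).

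\begin{proposition}\label{forms}
Let $\mathfrak l$ be a $K$-form of $\g$.
\begin{enumerate}
\item Let $\g=\fso_m$, with $m\geq5$ and $m\neq8$, or $\g=\fsp_m$, realized by $m\times m$ matrices. Then $\mathfrak l$ is the Lie algebra $\Skew(B,\sigma)$ of skew elements of a central simple $K$-algebra $B$ of degree $m$ with an involution $\sigma$, which is orthogonal in the first case and symplectic in the second. Over an algebraically closed field, every automorphism of $\g$ is the conjugation by a matrix.
\item If $\g$ is of type $G_2$ or $F_4$, then $\mathfrak l$ is the derivation algebra of an octonion algebra or of an Albert algebra over $K$, respectively. Over an algebraically closed field, every automorphism of $\g$ is inner.
\end{enumerate}
\end{proposition}

We will also use Amitsur's theorem~\cite[Theorem 3.2.6]{Ro}. The $\C$-algebra generated by $d\geq2$ generic $n\times n$ matrices is a domain, and its ring of central fractions $\mathrm{UD}_n$ is a division algebra of degree $n$. The characteristic polynomial of an element of $\mathrm{UD}_n$ is its reduced characteristic polynomial, so its coefficients are central. In particular $\mathrm{UD}_n$ contains the traceless parts of the generic matrices, and we have the following consequence.

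\begin{remark}\label{amitsur}
A Lie polynomial which is not an identity of $\fsl_n$ defines an element of $\mathrm{UD}_n$ which is non-zero and traceless, and hence is not central. As a matrix, this element is invertible and semisimple, because it generates a field of characteristic zero over the center.
\end{remark}

\section{Denominators in the generic Lie algebra}\label{generic}

In this section we reduce the construction of degenerate polynomials to a problem on rational maps.

\begin{definition}
We denote by
\begin{itemize}
\item $L\subset\g(S)$ the Lie $k$-algebra generated by $x$ and $y$;
\item $A\subset\End_S(\g(S))$ the unital associative $k$-algebra generated by $\ad L$;
\item $R\subset S$ the unital $k$-algebra generated by the traces of the elements of $A$;
\item $K\subset E$ the field of fractions of $R$.
\end{itemize}
We write $RL$ and $KL$ for the spans of $L$ in $\g(E)$ over $R$ and over $K$.
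\end{definition}

Thus $L$ consists of the maps induced by the Lie polynomials in two variables with coefficients in $k$, and $AL\subset L$.

\begin{lemma}\label{generic-form}
The natural map $KL\otimes_KE\to\g(E)$ is an isomorphism. In particular, $KL$ is a $K$-form of $\g$.
\end{lemma}

\begin{proof}
The Lie algebra $\g(\C)$ is generated by two elements~\cite{Ku}. Hence there are Lie monomials $v_1,\dots,v_N\in L$ whose values at some point are linearly independent, and they form a basis of $\g(E)$ over $E$. The Killing form $\kappa(v,w)=\tr(\ad v\,\ad w)$ is non-degenerate and maps $L\times L$ to $R$. The coordinates of any $v\in L$ in this basis are obtained by applying the inverse of the matrix $(\kappa(v_i,v_j))$ to the vector $(\kappa(v,v_j))$, so they belong to $K$. Therefore $v_1,\dots,v_N$ is also a basis of $KL$ over $K$.
\end{proof}

\begin{remark}\label{test}
Two isomorphisms $KL\otimes_K\Omega\to\g(\Omega)$ differ by an element of $\Gamma(\Omega)$. Hence, if a cone $Z$ is $\Gamma$-stable, we may use any such isomorphism to check whether an element of $KL$ lies in $Z$.
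\end{remark}

\begin{lemma}\label{descent}
Every covariant belongs to $KL$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a covariant. Its domain of definition $U$ is a $\Gamma$-stable open set defined over $k$, and $(x,y)\in U(\Omega)$. The equivariance of $\Phi$ is an equality of morphisms on $\Gamma\times U$, so it holds for points with coordinates in $\Omega$.

Let $\overline K$ be the algebraic closure of $K$ in $\Omega$ and choose an isomorphism $\gamma:KL\otimes_K\overline K\to\g(\overline K)$. By Lemma~\ref{generic-form}, its $\Omega$-linear extension is an element of $\Gamma(\Omega)$. Therefore
\begin{equation}\label{twist}
\Phi=\Phi(x,y)=\gamma^{-1}\Phi(\gamma x,\gamma y).
\end{equation}
As $\gamma x,\gamma y\in\g(\overline K)$, the right-hand side lies in $KL\otimes_K\overline K$. Now take $\tau\in\Gal(\overline K/K)$. Since $x,y\in KL$ and $\Phi$ is defined over $k$, the effect of $\tau$ on the right-hand side of~\eqref{twist} is to replace $\gamma$ with the isomorphism $\tau\gamma\tau^{-1}$. But~\eqref{twist} holds for every choice of $\gamma$. Thus $\Phi$ is fixed by $\Gal(\overline K/K)$ and belongs to $KL$.
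\end{proof}

The next proposition is a form of Razmyslov's construction of central polynomials for representations of simple Lie algebras~\cite{Ra}.

\begin{proposition}\label{conductor}
There exists $r\in R\setminus\{0\}$ such that $r\cdot RL\subset L$.
\end{proposition}

\begin{proof}
Set $\mathcal M=\End_E(\g(E))$ and $m=N^2=\dim_E\mathcal M$. The set $L$ spans $\g(E)$ and the adjoint representation is absolutely irreducible, so $A$ spans $\mathcal M$ over $E$ by Burnside's theorem. Since $A$ preserves $KL$, Lemma~\ref{generic-form} gives $KA=\End_K(KL)$.

Consider the Capelli polynomial
$$
C(a_1,\dots,a_m;b_0,\dots,b_m)=\sum_{\pi\in S_m}\sgn(\pi)\,b_0a_{\pi(1)}b_1\cdots a_{\pi(m)}b_m,
$$
and let $J$ be the $k$-span of its values on $A$, which is a two-sided ideal of $A$. The polynomial $C$ does not vanish on $\mathcal M$: if $a_1,\dots,a_m$ are the distinct matrix units, we can choose matrix units $b_0,\dots,b_m$ so that exactly one summand is non-zero. As $C$ is multilinear and $A$ spans $\mathcal M$, we get $J\neq0$.

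For fixed $b=(b_0,\dots,b_m)$, the map $C$ is alternating and $E$-multilinear in $m$ vectors of the $m$-dimensional space $\mathcal M$. Left multiplication by $a\in A$ is an endomorphism of this space with trace $N\tr(a)$, and hence
$$
\sum_{i=1}^mC(a_1,\dots,aa_i,\dots,a_m;b)=N\tr(a)\,C(a_1,\dots,a_m;b).
$$
It follows that $\tr(a)J\subset J$ for all $a\in A$, that is, $RJ=J$.

Finally, $KJ$ is a non-zero ideal of the simple algebra $KA$, so it contains the identity. By clearing denominators we find $r\in R\setminus\{0\}$ with $r\cdot\mathrm{id}\in RJ=J$. Then $r\cdot RL\subset (RJ)L=JL\subset L$.
\end{proof}

We can now state the criterion on which all our examples rest.

\begin{corollary}\label{criterion}
Let $Z$ be a proper cone. Assume that $Z(E)$ contains a non-zero element of $KL$, for instance a non-zero covariant. Then there exists a homogeneous Lie polynomial $P(X,Y)$ with coefficients in $k$ which is not an identity of $\g$ and takes all its values in $Z$. In particular, $P$ is degenerate on $\g$.
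\end{corollary}

\begin{proof}
Let $\xi\in KL\cap Z(E)$ be non-zero and choose $r'\in R\setminus\{0\}$ such that $r'\xi\in RL$. By Proposition~\ref{conductor}, $v=rr'\xi$ is a non-zero element of $L$, and it lies in $Z(E)$ because $Z$ is a cone. Let $v_m\neq0$ be its homogeneous component of highest degree $m$. Since $L$ is graded, $v_m$ is induced by a homogeneous Lie polynomial $P$. If $F$ is a homogeneous equation of $Z$, then $F(v_m)$ is the component of degree $m\deg F$ of $F(v)=0$. Hence all the values of $P$ lie in $Z$. The case of a covariant is covered by Lemma~\ref{descent}.
\end{proof}

\begin{remark}
At a pair $(a,b)$ which generates a proper subalgebra of $\g(\C)$, the values of the elements of $A$ span a space of dimension less than $N^2$. Thus all the elements of $J$ vanish there, and so do $r$ and $v$. Such pairs are stable under scaling, so $P$ vanishes on every proper subalgebra. This agrees with~\cite{BGKP}, where it is shown that a degenerate polynomial must be an identity of $\fsl_2$.
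\end{remark}

\section{First existence results}\label{first-existence}

We begin with the cases in which every form of $\g$ contains a non-zero element of small rank in a suitable representation.

\begin{proposition}\label{classical}
Let $\g=\fso_m$ or $\g=\fsp_m$, where $m\geq5$ is not a power of two. Let $2^e$ be the largest power of two dividing $m$ and set $\delta=\max(2,2^e)$. Then there exists a homogeneous Lie polynomial $P(X,Y)$ with rational coefficients which is degenerate on $\g$ and whose values are matrices of rank at most $\delta$.
\end{proposition}

\begin{proof}
Take $k=\Q$ and let $Z$ be the set of elements of $\g$ of rank at most $\delta$. The assumption on $m$ gives $\delta\leq m-3$, while $\g$ contains matrices of rank at least $m-1$. So $Z$ is a proper cone, and it is $\Gamma$-stable by Proposition~\ref{forms}.

Write $KL\simeq\Skew(B,\sigma)$. We have $B=\End_D(V)$, where $D$ is a central division algebra over $K$, and $\sigma$ is the adjoint involution of a non-degenerate hermitian or skew-hermitian form on $V$ (see~\cite[\S4]{KMRT}). As $B$ is isomorphic to its opposite, its Brauer class has order at most two. Hence $\deg D$ is a power of two, and it divides $2^e$.

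The space $V$ has an orthogonal basis, unless $D=K$ and the form is alternating, in which case it is an orthogonal sum of planes. In either case $V$ has a non-degenerate subspace $V_0$ of dimension $\delta/\deg D$ over $D$. The algebra $\End_D(V_0)$ has degree $\delta\geq2$, so it contains a non-zero skew element. Extending it by zero on $V_0^\perp$, we obtain a non-zero element of $\Skew(B,\sigma)$ whose rank over a splitting field is at most $\delta$. We conclude by Remark~\ref{test} and Corollary~\ref{criterion}.
\end{proof}

\begin{corollary}\label{sl4}
There exists a homogeneous Lie polynomial $P(X,Y)$ with rational coefficients which is degenerate on $\fsl_4$ and whose values have scalar squares.
\end{corollary}

\begin{proof}
The action on $\Lambda^2\Q^4$ identifies $\fsl_4$ with the split algebra $\fso_6$. By Proposition~\ref{classical} there is a degenerate $P$ whose values act on $\Lambda^2\C^4$ with rank at most two. If $\lambda_1,\dots,\lambda_4$ are the eigenvalues of a value of $P$, then its eigenvalues on $\Lambda^2\C^4$ are $\pm(\lambda_1+\lambda_j)$ for $j=2,3,4$. At least two of these three sums vanish, so the $\lambda_i$ are, up to order, $\lambda_1,\lambda_1,-\lambda_1,-\lambda_1$. By Remark~\ref{amitsur} the general value of $P$ is semisimple. Hence its square is scalar, and by continuity the same holds for all the values.
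\end{proof}

\begin{remark}
By Borel's theorem, every element of a connected complex semisimple group is a product of two values of any given non-trivial word. There is no such uniform bound for Lie polynomials. Indeed, if $m\geq5$ is not divisible by $4$, then the polynomial of Proposition~\ref{classical} takes values of rank at most two on $\fso_m$. At least $\lfloor m/2\rfloor$ of them are needed to write a general element as a sum.
\end{remark}

\begin{proposition}\label{G2F4}
If $\g$ is of type $G_2$ or $F_4$, then some homogeneous Lie polynomial $P(X,Y)$ with rational coefficients is degenerate on $\g$.
\end{proposition}

\begin{proof}
Take $k=\Q$ and consider the irreducible representation of $\g$ of dimension $7$ or $26$, respectively. Its zero weight has multiplicity $z=1$ in the first case and $z=2$ in the second. The elements of $\g$ whose kernel in this representation has dimension greater than $z$ form a $\Gamma$-stable proper cone $Z$.

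By Proposition~\ref{forms}, $KL$ is the derivation algebra of an octonion or Albert algebra over $K$. The space $V$ of its elements of trace zero is a form of the above representation, and $KL$ acts on $V$ by operators which are skew for a non-degenerate quadratic form. Given non-zero $v,w\in V$, the map $\xi\mapsto(\xi v,\xi w)$ sends $KL$ to $v^\perp\times w^\perp$, which has dimension $2(\dim V-1)=N-2$. So some non-zero $\xi\in KL$ kills both $v$ and $w$.

In type $G_2$ we choose $v,w$ linearly independent. In type $F_4$ we choose them so that $v$, $w$ and the traceless part $v'$ of $v^2$ are linearly independent; this is possible because a general element of an Albert algebra has degree three. As $\xi$ is a derivation, it also kills $v'$. In both cases $\dim\ker\xi>z$, and we apply Remark~\ref{test} and Corollary~\ref{criterion}.
\end{proof}

A second source of examples is given by covariants which depend on one variable only.

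\begin{lemma}\label{cartan}
Let $\mu:\h\dashrightarrow\h$ be a non-zero $\widehat W$-equivariant rational map defined over $k$. Assume that $F\circ\mu=0$ for some non-zero homogeneous $F\in k[\h]$. Then some homogeneous Lie polynomial $P(X,Y)$ with coefficients in $k$ is degenerate on $\g$.
\end{lemma}

\begin{proof}
Over the set of regular semisimple elements, the map $\Gamma\times\h\to\g$ given by $(\gamma,h)\mapsto\gamma h$ is a principal bundle under the normalizer of $\h$ in $\Gamma$. The rational map $(\gamma,h)\mapsto\gamma\mu(h)$ is invariant under this group. Hence the formula $\Phi(\gamma h,b)=\gamma\mu(h)$ defines a non-zero covariant.

By Chevalley's restriction theorem, the product of the $W$-translates of $F$ extends to a non-zero homogeneous $\widetilde F\in k[\g]$ which is invariant under inner automorphisms. Every regular semisimple element can be written as $\gamma h$ with $\gamma$ inner, so $\widetilde F\circ\Phi=0$. Now apply Corollary~\ref{criterion} to the cone $\widetilde F=0$.
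\end{proof}

\begin{proposition}\label{E6}
If $\g$ is of type $E_6$, then some homogeneous Lie polynomial $P(X,Y)$ with complex coefficients is degenerate on $\g$.
\end{proposition}

\begin{proof}
Take $k=\C$. Duncan and Reichstein~\cite[Theorem 1.3]{DR} proved that the essential dimension of $W$ is $4$. This means that $\C(\h)$ has a $W$-stable subfield $M\supset\C$ of transcendence degree $4$ on which $W$ acts faithfully (see~\cite{BR}). By the normal basis theorem, $M$ contains a copy of the regular representation of $W$, and hence a copy of $\h^*$. This gives a non-zero $W$-equivariant rational map $\nu:\h\dashrightarrow\h$ whose image has dimension at most $4$. The closed cone generated by the image has dimension at most $5<\dim\h$, so $F\circ\nu=0$ for some non-zero homogeneous $F$.

Expand $\nu(th)$ in a Laurent series at $t=\infty$ and let $t^m\nu_0(h)$ be its leading term. The rational map $\nu_0$ is non-zero, $W$-equivariant and homogeneous of degree $m$, and $F\circ\nu_0=0$. If $m$ is odd, set $\mu=\nu_0$. If $m$ is even, let $\mu$ be the product of $\nu_0$ and the basic $W$-invariant of degree $5$. In both cases $\mu(-h)=-\mu(h)$, so $\mu$ is $\widehat W$-equivariant and Lemma~\ref{cartan} applies.
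\end{proof}

\section{Dominance results for $\fsl_3$}\label{dominance}

In this section Lie polynomials may have any number of variables and need not be homogeneous. We first show that on $\fsl_3$ only one cone is relevant. For homogeneous polynomials this follows from the results of~\cite{KMR3}; we include a short proof.

\begin{lemma}\label{top}
Let $P$ be degenerate on $\fsl_3$ and let $P_m$ be its homogeneous component of highest degree among those which are not identities of $\fsl_3$. Then $\tr(P_m^2)$ vanishes identically on $\fsl_3$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $a\in\fsl_3$ is $t^3-p(a)t-q(a)$, where $p(a)=\frac12\tr(a^2)$ and $q(a)=\det a$. The image of $P$ is stable under conjugation, and a regular semisimple conjugacy class is determined by $p$ and $q$. Since $P$ is not dominant, there is a non-zero complex polynomial $F$ such that $F(p(P),q(P))=0$.

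Give the two variables of $F$ the weights $2$ and $3$, and let $F_0$ be the part of $F$ of highest weight. Setting $p_m=p(P_m)$ and $q_m=q(P_m)$ and taking the terms of highest degree, we get $F_0(p_m,q_m)=0$. By factoring $F_0$, we see that
$$
p_m=0,\qquad\text{or}\qquad q_m=0,\qquad\text{or}\qquad p_m^3=cq_m^2\ \text{ for some }c\in\C\setminus\{0\}.
$$
By Remark~\ref{amitsur}, $P_m$ is a non-central element of a division algebra of degree three. Hence $t^3-p_mt-q_m$ has no root in the center of $\mathrm{UD}_3$; in particular $q_m\neq0$. In the third case, the central element $s=q_m/p_m$ would satisfy $p_m=cs^2$ and $q_m=cs^3$, and $zs$ would be a root for any $z\in\C$ with $z^3-cz-c=0$. Therefore $p_m=0$.
\end{proof}

\begin{theorem}\label{no-omega}
Assume that $\omega\notin k$. Then every Lie polynomial with coefficients in $k$ is either an identity of $\fsl_3$ or dominant on $\fsl_3$.
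\end{theorem}

\begin{proof}
By Lemma~\ref{top}, it is enough to show that a Lie polynomial $P$ over $k$ with $\tr(P^2)=0$ on $\fsl_3$ is an identity. We do so by exhibiting a form of $\fsl_3$ on which $\tr(a^2)$ is anisotropic.

Let $F'=k(s_0,s_1,s_2,s_3)$ be a field of rational functions, set $t_i=s_i^2$ and let $F=k(t_0,t_1,t_2,t_3)$. Denote by $\tau_i\in\Gal(F'/F)$ the change of sign of $s_i$. Put $\theta_0=\theta$ and, for $i=1,2,3$, let $\theta_i$ be the conjugation by $1-2E_{ii}$, where the $E_{ij}$ are the matrix units. Let $\mathfrak l$ be the Lie $F$-algebra of the elements of $\fsl_3(F')$ which are fixed by all the $\theta_i\otimes\tau_i$. It consists of the matrices
$$
a=s_0\diag(\alpha,\beta,-\alpha-\beta)+\sum_{1\leq i<j\leq3}s_is_j\big(\rho_{ij}(E_{ij}-E_{ji})+s_0\,\eta_{ij}(E_{ij}+E_{ji})\big),
$$
with $\alpha,\beta,\rho_{ij},\eta_{ij}\in F$. For such a matrix we have
\begin{equation}\label{anisotropic}
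\tfrac12\tr(a^2)=t_0(\alpha^2+\alpha\beta+\beta^2)-\sum_{1\leq i<j\leq3}t_it_j\rho_{ij}^2+\sum_{1\leq i<j\leq3}t_0t_it_j\eta_{ij}^2.
\end{equation}

We claim that this expression vanishes only for $a=0$. We may assume that the eight coefficients lie in $k[t_0,\dots,t_3]$, and we order the monomials lexicographically. As $\omega\notin k$, the binary form $\alpha^2+\alpha\beta+\beta^2$ is anisotropic over $k$. Thus, if $(\alpha,\beta)\neq(0,0)$, its value is a non-zero polynomial whose leading monomial is a square. It follows that the leading monomials of the non-zero summands in~\eqref{anisotropic} are squares multiplied by distinct elements of the list $t_0$, $t_it_j$, $t_0t_it_j$. They cannot cancel, and the claim is proved.

Since $P$ maps $\mathfrak l^d$ to $\mathfrak l$ and $\tr(P^2)=0$, it vanishes on $\mathfrak l^d$. The field $F$ is infinite and $\mathfrak l$ contains a basis of $\fsl_3(F')$, so $P$ is an identity of $\fsl_3$.
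\end{proof}

\section{Existence results for $\fsl_n$}\label{core}

We first deal with $n\geq5$. The use of cross-ratios to lower the number of parameters is the one which gives the bound $n-3$ for the essential dimension of the symmetric group in~\cite{BR}.

\begin{proposition}\label{sln}
For every $n\geq5$ there exists a homogeneous Lie polynomial $P(X,Y)$ with rational coefficients which is degenerate on $\fsl_n$.
\end{proposition}

\begin{proof}
Take $k=\Q$ and identify $\h$ with the set of the $\lambda=(\lambda_1,\dots,\lambda_n)$ of sum zero. For a subset $I\subset\{1,\dots,n\}$ with four elements, let $z$ be a cross-ratio of the points $\lambda_i$, $i\in I$, and set
$$
j_I(\lambda)=\frac{(z^2-z+1)^3}{z^2(z-1)^2}.
$$
This function does not depend on the order of the four points. Define
$$
\nu_i=\sum_{I\ni i}j_I,\qquad
\mu_i=(\lambda_1^3+\dots+\lambda_n^3)\Big(\nu_i-\frac{\nu_1+\dots+\nu_n}{n}\Big).
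$$
Then $\mu=(\mu_1,\dots,\mu_n)$ is a rational map from $\h$ to $\h$ which commutes with permutations. As $j_I(-\lambda)=j_I(\lambda)$, we have $\mu(-\lambda)=-\mu(\lambda)$, so $\mu$ is $\widehat W$-equivariant.

To see that $\mu\neq0$ it is enough to check that $\nu_1\neq\nu_2$. The $\nu_i$ are invariant under translations, so here we may disregard the condition on the sum of the $\lambda_i$. We have
$$
\nu_1-\nu_2=\sum_{1\in I,\ 2\notin I}j_I-\sum_{2\in I,\ 1\notin I}j_I.
$$
Fix distinct real numbers $\lambda_2,\dots,\lambda_n$ and let $\lambda_1$ tend to $\lambda_3$ along the real line. The second sum does not depend on $\lambda_1$. All the terms of the first one are positive, and $j_{\{1,3,4,5\}}$ tends to $+\infty$. Hence $\nu_1\neq\nu_2$.

Finally, the $\nu_i$ do not change if the same M\"obius transformation is applied to all the $\lambda_i$, so the image of $(\nu_1,\dots,\nu_n)$ has dimension at most $n-3$. The image of $\mu$ is therefore contained in a closed cone, defined over $\Q$, of dimension at most $n-2<\dim\h$. Lemma~\ref{cartan} completes the proof.
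\end{proof}

We now turn to $n=3$ and take $k=\Q(\omega)$. We need a covariant with values in the quadric $\tr(a^2)=0$. The idea is to attach a point of the quadric to each eigenvalue of the first variable, and then to combine these three points in a symmetric way. The second step is an explicit instance of Springer's theorem on quadratic forms under extensions of odd degree~\cite{Sp}. The isotropy of the trace form on the forms of $\fsl_3$ can also be deduced from the work of Haile, Knus, Rost and Tignol on algebras of degree three with unitary involution (see~\cite{HKRT} and~\cite[\S19]{KMRT}).

Let $a,b\in\fsl_3$ and assume that $a$ has distinct eigenvalues $\lambda_1,\lambda_2,\lambda_3$, with spectral projections $e_1,e_2,e_3$. The matrix
$$
m_i=(1-e_i)\,b\,e_i\,b\,(1-e_i)
$$
has rank at most one. In a basis in which $a$ is diagonal its trace is $\sum_{j\neq i}b_{ij}b_{ji}$, which is non-zero for general $b$. Then $f_i=m_i/\tr(m_i)$ is an idempotent of rank one, and $e_if_i=f_ie_i=0$. Hence
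$$
u_i=e_i+\omega f_i+\omega^2(1-e_i-f_i)
$$
has eigenvalues $1,\omega,\omega^2$, so that
\begin{equation}\label{ui}
\tr(u_i)=\tr(u_i^2)=0.
\end{equation}

\begin{definition}
For $\{i,j,l\}=\{1,2,3\}$ we set $c_i=(\lambda_i-\lambda_j)(\lambda_i-\lambda_l)$ and $\beta_i=\tr(u_ju_l)$, and we define
$$
\Psi(a,b)=c_1\beta_1u_1+c_2\beta_2u_2+c_3\beta_3u_3.
$$
\end{definition}

\begin{example}\label{value}
Let $a=\diag(1,0,-1)$ and let $b$ have diagonal entries $0$ and all the other entries $1$. Then $f_i=\frac12(E_{jj}+E_{jl}+E_{lj}+E_{ll})$ and, setting $s=\omega-\omega^2$, we have
$$
u_i=E_{ii}-\tfrac12(E_{jj}+E_{ll})+\tfrac s2(E_{jl}+E_{lj}).
$$
Thus $\beta_1=\beta_2=\beta_3=-\frac34$ and $(c_1,c_2,c_3)=(2,-1,2)$, which gives
$$
\Psi(a,b)=-\frac38\begin{pmatrix}3&2s&-s\\2s&-6&2s\\-s&2s&3\end{pmatrix}.
$$
\end{example}

\begin{proposition}\label{isotropic-covariant}
The formula $\Phi(a,b)=\tr(a^3)\,\Psi(a,b)$ defines a non-zero covariant of $\fsl_3$ over $\Q(\omega)$, and $\tr(\Phi^2)=0$.
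\end{proposition}

\begin{proof}
The entries of $\Psi(x,y)$ lie in the splitting field of the characteristic polynomial of $x$ over $E$. They do not depend on the numbering of the eigenvalues, so they lie in $E$. By~\eqref{ui}, $\Psi$ is traceless. Thus $\Phi\in\fsl_3(E)$, and $\Phi\neq0$ because neither $\tr(a^3)$ nor, by Example~\ref{value}, $\Psi$ vanishes identically.

The whole construction commutes with conjugation. If we replace $(a,b)$ with $(-a^T,-b^T)$, then $\lambda_i$ changes sign and $e_i$, $m_i$, $f_i$, $u_i$ are transposed, while $c_i$ and $\beta_i$ do not change. So $\Psi$ is replaced by $\Psi^T$. Since $\tr(a^3)$ changes sign, we get $\Phi(\theta a,\theta b)=\theta\Phi(a,b)$, and $\Phi$ is a covariant.

Using~\eqref{ui} once more, we find
$$
\tr(\Psi^2)=2\sum_{i<j}c_ic_j\beta_i\beta_j\tr(u_iu_j)
=2\beta_1\beta_2\beta_3\,c_1c_2c_3\Big(\frac1{c_1}+\frac1{c_2}+\frac1{c_3}\Big).
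$$
The last factor is the coefficient of $t^2$ in the Lagrange interpolation formula for the constant polynomial $1$ at the nodes $\lambda_1,\lambda_2,\lambda_3$. Hence it is zero.
\end{proof}

We can now prove the statements given in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{isotropic-covariant} and Corollary~\ref{criterion}, there is a homogeneous Lie polynomial $P(X,Y)$ over $\Q(\omega)$ which is not an identity of $\fsl_3$ and satisfies $\tr(P^2)=0$. Its degree is at least two, so its value at a pair of matrices depends only on their traceless parts. The Cayley--Hamilton theorem gives $P^3=\det P\cdot1$, and $\det P\neq0$ by Remark~\ref{amitsur}.

An invertible matrix in the quadric is conjugate to a multiple of $\diag(1,\omega,\omega^2)$. The image of $P$ contains one such matrix and is stable under conjugation and scaling, so it contains all of them. They form a dense subset of the quadric, which is irreducible.
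\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For $n=2$ there are no degenerate polynomials by~\cite[Theorem 3.2]{BGKP}. For $n=3$ there are none if $\omega\notin k$, by Theorem~\ref{no-omega}, while Theorem~\ref{thmB} provides one if $\omega\in k$. The case $n=4$ is Corollary~\ref{sl4} and the case $n\geq5$ is Proposition~\ref{sln}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Type $A_n$ with $n\geq2$ is covered by Theorem~\ref{thmA}. Proposition~\ref{classical} covers type $B_n$ for all $n\geq2$, including $B_2=C_2$, and types $C_n$ and $D_n$ when $n$ is not a power of two. Types $G_2$, $F_4$ and $E_6$ are covered by Propositions~\ref{G2F4} and~\ref{E6}.
\end{proof}

\end{document}
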